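# A martingale proof of moderate deviations for random sequential packing and related point measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov, Eichelsbacher, Schreiber and Yukich proved that random sequential packing measures satisfy moderate deviation principles at every scale between the central limit theorem and the law of large numbers. We give a short proof based on an exponential martingale and a count of chains of overlapping balls. It also covers birth-growth, germ-grain and nearest neighbor measures, bounded measurable test functions, and packing with a fixed number of arrivals.

## 1. Introduction

Many statistics in geometric probability are sums of scores, each determined by the points near a given point. Laws of large numbers and Gaussian limits are known for large classes of such sums [2, 12, 13]. Baryshnikov, Eichelsbacher, Schreiber and Yukich [1] proved moderate deviation principles at all intermediate scales for random sequential packing and several related models.

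Their proof bounds the third cumulant under an exponentially tilted law. For packing, it controls the tilted process by domination by product measures, subcritical percolation and a decomposition into cluster measures. For germ-grain and nearest neighbor models, it uses a separate construction by clans of ancestors. Process level results appear in [8]. The cumulant bounds of Eichelsbacher, Raič and Schreiber [7] apply to many more functionals, but in a narrower range of scales, and the recent paper [14] concerns the sparse regime. We know of no other proof for packing that reaches every scale.

In this paper we reveal the points in order of arrival, and we never study a tilted process. A new ball can influence only those balls joined to it by a chain of later arrivals. The expected number of such chains is bounded whatever the past, so the Doob martingale of the functional has bounded increments. Counting pairs of merging chains shows that the same is true of the Doob martingale of its predictable quadratic variation. We add a multiple of this quadratic variation to the functional and write down the exponential martingale of the sum. The quadratic variation cancels, leaving the required expansion of the Laplace transform. For packing, the whole argument is in Sections 6.1–6.3, apart from the known variance limit, which is reproved in Section 6.5. We do not consider the laws of the iterated logarithm in [1].

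The closest precedent for our Lemma 6.1 is an inequality of Catoni [3, Theorem 1.1], which Döring and Eichelsbacher [6] applied to moderate deviations. It has the same form but involves uniform bounds on first and second differences. These are too large for packing, and we use conditional expectations instead. Dembo [4] derived moderate deviations for martingales with bounded jumps from exponential concentration of the quadratic variation. Our correction by the quadratic variation is a discrete analog of the first step in the cumulant recursions of [9, 10]. Chains of arrivals are a standard tool for packing; see Penrose and Yukich [13].

Throughout, $\alpha_\lambda\to\infty$ and $\alpha_\lambda\lambda^{-1/2}\to0$ as $\lambda\to\infty$. Random elements $Y_\lambda$ of a topological space satisfy the *moderate deviation principle* (MDP) with speed $\alpha_\lambda^2$ and good rate function $I$ if $I$ has compact level sets and, for every measurable set $A$,

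$$
-\inf_{A^\circ}I\le\liminf_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbf P[Y_\lambda\in A]\le\limsup_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbf P[Y_\lambda\in A]\le-\inf_{\bar A}I .
$$

Let $W:=[0,1]^d$, and let $\mathcal B(W)$ be the space of bounded Borel functions on $W$. Fix a continuous probability density $\kappa$ on $W$. Functions on $W$ are extended by zero. We write $\mathcal P_{\lambda\kappa}$ for a Poisson process of intensity $\lambda\kappa$, and $\mathcal P_\tau$ for one of constant intensity $\tau$ on $\mathbb R^d$. Every point, including any inserted point, carries an independent uniform arrival time in $[0,1]$ and possibly a further i.i.d. mark. The closed ball of radius $r$ about $x$ is $B_r(x)$. For a random measure $\mu$ we put $\bar\mu:=\mu-\mathbb E\mu$ and $\langle f,\mu\rangle:=\int f\,d\mu$.

## 2. Random sequential packing

Center a ball of unit volume at each point of a finite set $\mathcal X\subset\mathbb R^d$, and examine the balls in order of arrival. A ball is accepted if it overlaps no ball accepted earlier. Let $\xi(x;\mathcal X)$ be the indicator that the ball at $x$ is accepted, with $x$ inserted into $\mathcal X$ if necessary. The packing measure is

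$$
\mu^\xi_{\lambda\kappa}:=\sum_{x\in\mathcal P_{\lambda\kappa}}\xi(\lambda^{1/d}x;\lambda^{1/d}\mathcal P_{\lambda\kappa})\,\delta_x. \tag{2.1}
$$

The score $\xi$ is also almost surely well defined on $\mathcal P_\tau$ (see Section 6.5).

### 2.1. MDP for random sequential packing

For a Poisson process $\mathcal P$, put

$$
c(y;\mathcal P):=\mathbb E[\xi(\mathbf 0;\mathcal P\cup y)\,\xi(y;\mathcal P\cup\mathbf 0)]-\mathbb E\xi(\mathbf 0;\mathcal P)\,\mathbb E\xi(y;\mathcal P).
$$

Define

$$
V^\xi(\tau):=\mathbb E\xi^2(\mathbf 0;\mathcal P_\tau)+\tau\int_{\mathbb R^d}c(y;\mathcal P_\tau)\,dy,\qquad \gamma(dx):=V^\xi(\kappa(x))\kappa(x)\,dx,\qquad \sigma^2(f):=\int_W f^2\,d\gamma .
$$

We use the conventions $0/0=0$ and $t^2/0=\infty$ for $t\ne0$.

**Theorem 2.1 (MDP on Poisson samples).** *Let $f\in\mathcal B(W)$. Then $\alpha_\lambda^{-1}\lambda^{-1/2}\langle f,\bar\mu^\xi_{\lambda\kappa}\rangle$ satisfies the MDP on $\mathbb R$ with speed $\alpha_\lambda^2$ and good rate function $t\mapsto t^2/(2\sigma^2(f))$.*

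Let $\mathcal M(W)$ be the space of finite signed measures on $W$. The maps $\nu\mapsto\langle f,\nu\rangle$, $f\in\mathcal B(W)$, generate the *strong topology* and the $\sigma$-field that we use on it. Those with $f$ continuous generate the *weak topology*.

**Theorem 2.2 (Measure level MDP).** *In both topologies, $\alpha_\lambda^{-1}\lambda^{-1/2}\bar\mu^\xi_{\lambda\kappa}$ satisfies the MDP on $\mathcal M(W)$ with speed $\alpha_\lambda^2$ and convex good rate function*

$$
I(\nu):=\begin{cases}\dfrac12\displaystyle\int_W\Big(\frac{d\nu}{d\gamma}\Big)^2d\gamma&\text{if }\nu\ll\gamma,\\[1ex] \infty&\text{otherwise.}\end{cases}
$$

**Theorem 2.3.** *Let $f_1,\dots,f_l\in\mathcal B(W)$ and $C_{ij}:=\int f_if_j\,d\gamma$. Then $\alpha_\lambda^{-1}\lambda^{-1/2}(\langle f_i,\bar\mu^\xi_{\lambda\kappa}\rangle)_{i\le l}$ satisfies the MDP on $\mathbb R^l$ with speed $\alpha_\lambda^2$ and good rate function $t\mapsto\sup_s\{\langle s,t\rangle-\frac12\langle s,Cs\rangle\}$. When $C$ is invertible, this equals $\frac12\langle t,C^{-1}t\rangle$.*

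Define $\rho^\xi_{n,\kappa}$ by (2.1) with $\lambda=n$, replacing $\mathcal P_{\lambda\kappa}$ by $n$ independent points $X_1,\dots,X_n$ of density $\kappa$. For continuous $f$ it is known ([2, Theorem 3.4], [12]) that

$$
\lim_{n\to\infty}n^{-1}\operatorname{Var}\langle f,\rho^\xi_{n,\kappa}\rangle=\tilde\sigma^2(f):=\sigma^2(f)-\Big(\int_Wf(x)\,\delta^\xi(\kappa(x))\,\kappa(x)\,dx\Big)^2, \tag{2.2}
$$

where $\delta^\xi(\tau):=\mathbb E\xi(\mathbf 0;\mathcal P_\tau)+\tau\int\mathbb E[\xi(\mathbf 0;\mathcal P_\tau\cup y)-\xi(\mathbf 0;\mathcal P_\tau)]\,dy$. We use (2.2) only for the next theorem.

**Theorem 2.4 (MDP on binomial samples).** *Let $f$ be continuous on $W$. Then $\alpha_n^{-1}n^{-1/2}\langle f,\bar\rho^\xi_{n,\kappa}\rangle$ satisfies the MDP on $\mathbb R$ with speed $\alpha_n^2$ and good rate function $t\mapsto t^2/(2\tilde\sigma^2(f))$.*

**Remarks.** (i) For continuous test functions and the weak topology, Theorems 2.1–2.3 are Theorems 2.1–2.3 of [1]. The strong topology was conjectured there, and was obtained in [7] for a restricted range of $\alpha_\lambda$.

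(ii) Theorem 2.4 answers the question left open in Remark (iii) after Theorem 2.1 of [1].

## 3. Spatial birth-growth models

In these models each arrival is a seed, marked by an initial radius and a growth speed. A seed is discarded if its initial ball meets an existing cell. Otherwise it starts a cell, which grows radially until it is blocked or reaches a cut-off radius. We take the initial radii and the speeds to be bounded. Growth then covers only a bounded distance by time 1, and the acceptance indicator $\xi$ has the following property, which is all that we use.

**(L)** There is $r<\infty$ such that $\xi(x;\mathcal X)\in\{0,1\}$ is a measurable, translation invariant function of the marked point $x$ and of the earlier *accepted* marked points in $B_r(x)$.

Packing satisfies (L) with $r$ equal to the diameter of a ball. So do packing with bounded random shapes and cooperative sequential adsorption of finite range. Here and in the next two sections, $\mu^\xi_{\lambda\kappa}$, $V^\xi$ and $\gamma$ are defined from $\xi$ as in Section 2.

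**Theorem 3.1.** *Theorems 2.1–2.3 hold for every $\xi$ satisfying* (L).

## 4. Germ-grain models

Mark each point $u\in\mathcal X$ with a radius $T(u)\le R$, where $R$ is a constant. Let $\xi(x;\mathcal X)$ be the volume of the part of the Voronoi cell of $x$ that is covered by $\bigcup_{u\in\mathcal X}B_{T(u)}(u)$.

**Theorem 4.1.** *Theorems 2.1–2.3 hold for this $\xi$.*

## 5. Nearest neighbor graphs

Fix $t>0$. Let $\xi(x;\mathcal X)$ be the indicator that the nearest neighbor of $x$ in $\mathcal X$ is at distance less than $t$.

**Theorem 5.1.** *Theorems 2.1–2.3 hold for this $\xi$.*

**Remark.** The corresponding Theorems 4.1 and 5.1 of [1] assume that $\kappa$ is bounded away from zero, which we do not need. We do not treat the variant for vertex degrees mentioned in a remark there.

## 6. Proof of the moderate deviation principles

### 6.1. Proof of the finite dimensional principles

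All the theorems follow from one proposition.

**Proposition 6.1.** *In each model of Sections 2–5 there is a constant $K$, depending only on $\xi$ and $\|\kappa\|_\infty$, such that for all $\lambda>0$, all Borel $f$ with $|f|\le1$, and all $|\theta|\le1/(4K)$,*

$$
\Big|\log\mathbb E\exp\big(\theta\langle f,\bar\mu^\xi_{\lambda\kappa}\rangle\big)-\frac{\theta^2}2\operatorname{Var}\langle f,\mu^\xi_{\lambda\kappa}\rangle\Big|\le16\lambda K^3|\theta|^3. \tag{6.1}
$$

*For packing, (6.1) also holds for $\rho^\xi_{n,\kappa}$ with $\lambda=n$. Moreover, in each model and for every $f\in\mathcal B(W)$,*

$$
\lim_{\lambda\to\infty}\lambda^{-1}\operatorname{Var}\langle f,\mu^\xi_{\lambda\kappa}\rangle=\sigma^2(f). \tag{6.2}
$$

**Proof of Theorems 2.1, 2.3 and 2.4.** Let $0\ne f\in\mathcal B(W)$. Apply (6.1) to $f/\|f\|_\infty$ with $\theta=\alpha_\lambda\lambda^{-1/2}\|f\|_\infty$, and divide by $\alpha_\lambda^2$. The error is $O(\alpha_\lambda\lambda^{-1/2})$, so (6.2) gives

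$$
\lim_{\lambda\to\infty}\alpha_\lambda^{-2}\log\mathbb E\exp\big(\alpha_\lambda\lambda^{-1/2}\langle f,\bar\mu^\xi_{\lambda\kappa}\rangle\big)=\tfrac12\sigma^2(f). \tag{6.3}
$$

We use the Gärtner–Ellis theorem [5, Theorem 2.3.6] in the following form. If $Y_\lambda\in\mathbb R^l$ and $\alpha_\lambda^{-2}\log\mathbb E\exp(\alpha_\lambda^2\langle s,Y_\lambda\rangle)$ converges for all $s$ to a finite differentiable function, then the MDP holds with the Legendre transform of that function as good rate function.

By (6.3) for $\sum_is_if_i$, the limit here is $\frac12\langle s,Cs\rangle$. This proves Theorem 2.3, of which Theorem 2.1 is the case $l=1$. The argument applies to every model. Using (2.2) in place of (6.2) gives Theorem 2.4. $\square$

### 6.2. An estimate for Laplace transforms

Let $Z_1,\dots,Z_m$ be independent, with $Z_i$ taking values in a measurable space $S_i\cup\{\varnothing\}$. The value $\varnothing$ stands for the absence of a point. For a bounded measurable function $G(z_1,\dots,z_m)$, let $\mathbb E_iG$ be the function obtained by integrating out $z_{i+1},\dots,z_m$. Put

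$$
D_iG:=G-G|_{z_i=\varnothing}.
$$

The operators $D_i$ commute with one another, and $D_i$ commutes with $\mathbb E_j$ when $i\le j$. Inequalities between functions are meant to hold at every $z$.

**Lemma 6.1.** *Suppose that $\sum_i\mathbf P[Z_i\ne\varnothing]\le\lambda$. Let $F$ be bounded and measurable, and suppose that for every $i$*

$$
\mathbb E_i|D_iF|\le K,\qquad\sum_{j>i}\mathbb E_i|D_iD_jF|\le K. \tag{6.4}
$$

*Then, for $|\theta|\le1/(4K)$,*

$$
\Big|\log\mathbb Ee^{\theta(F-\mathbb EF)}-\frac{\theta^2}2\operatorname{Var}F\Big|\le16\lambda K^3|\theta|^3 .
$$

**Proof.** By scaling we may take $K=1$. We use two elementary bounds for random variables with $|Y|,|Y'|\le b$:

$$
|\operatorname{Var}Y-\operatorname{Var}Y'|=|\operatorname{Cov}(Y-Y',Y+Y')|\le4b\,\mathbb E|Y-Y'|, \tag{6.5}
$$

$$
\big|\log\mathbb Ee^{Y-\mathbb EY}-\tfrac12\operatorname{Var}Y\big|\le b\operatorname{Var}Y\qquad\text{if }b\le\tfrac12. \tag{6.6}
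$$

To check (6.6), put $v:=\operatorname{Var}Y\le b^2$ and $u:=\mathbb Ee^{Y-\mathbb EY}-1$. Since $|e^x-1-x-x^2/2|\le|x|^3/4$ on $[-1,1]$, we have $|u-v/2|\le bv/2$. Hence $0\le u\le v$, and $|\log(1+u)-u|\le v^2/2\le bv/2$.

*The exponential martingale.* For a bounded function $G$, put $g_i:=\mathbb E_iD_iG$. Since $G-D_iG$ does not depend on $z_i$,

$$
\mathbb E_iG-\mathbb E_{i-1}G=g_i-\mathbb E_{i-1}g_i .
$$

Let $\psi_i:=\log\mathbb E_{i-1}\exp(g_i-\mathbb E_{i-1}g_i)$. Integrating out $z_m,\dots,z_1$ in turn gives

$$
\mathbb E\exp\Big(G-\mathbb EG-\sum_i\psi_i\Big)=1. \tag{6.7}
$$

*The quadratic variation.* Put $h_j:=\mathbb E_jD_jF$, so that $|h_j|\le1$. Let

$$
Q:=\sum_j\operatorname{Var}_{j-1}h_j,
$$

where $\operatorname{Var}_{j-1}$ is the variance in $z_j$ with $z_1,\dots,z_{j-1}$ fixed. Martingale increments are orthogonal, so $\mathbb EQ=\operatorname{Var}F$. The $j$th term of $Q$ does not depend on $z_i$ if $j\le i$. If $j>i$, then (6.5) gives

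$$
|D_i\operatorname{Var}_{j-1}h_j|\le4\,\mathbb E_{j-1}|D_ih_j|\le4\,\mathbb E_{j-1}|D_iD_jF| .
$$

Applying $\mathbb E_i$ and summing over $j$, we obtain $|\mathbb E_iD_iQ|\le4$ from (6.4).

*The cancellation.* Now choose

$$
G:=\theta F+\tfrac12\theta^2Q .
$$

Then $|g_i-\theta h_i|\le2\theta^2$. Both $g_i$ and $\theta h_i$ are bounded by $b:=2|\theta|\le\frac12$, and both vanish when $z_i=\varnothing$. With $p_i:=\mathbf P[Z_i\ne\varnothing]$, the bounds (6.6) and (6.5) give, respectively,

$$
\big|\psi_i-\tfrac12\operatorname{Var}_{i-1}g_i\big|\le b^3p_i=8|\theta|^3p_i,
$$

$$
\big|\tfrac12\operatorname{Var}_{i-1}g_i-\tfrac12\theta^2\operatorname{Var}_{i-1}h_i\big|\le2b\cdot2\theta^2p_i=8|\theta|^3p_i .
$$

Thus $\sum_i\psi_i=\frac12\theta^2Q+\Delta$ with $|\Delta|\le16\lambda|\theta|^3$. The two terms $\frac12\theta^2Q$ in (6.7) cancel, and that identity becomes

$$
\mathbb E\exp\big(\theta(F-\mathbb EF)-\tfrac12\theta^2\operatorname{Var}F-\Delta\big)=1 .
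$$

The uniform bound on $\Delta$ proves the lemma. $\square$

### 6.3. Proof of (6.1) for random sequential packing and spatial birth-growth models

Let $|f|\le1$. Put $\eta:=\lambda^{1/d}\mathcal P_{\lambda\kappa}$ and

$$
F(\mathcal X):=\sum_{x\in\mathcal X}f(\lambda^{-1/d}x)\,\xi(x;\mathcal X),
$$

so that $\langle f,\mu^\xi_{\lambda\kappa}\rangle=F(\eta)$. Let $Z_i$ be the first marked point of $\eta$ to arrive during $((i-1)/m,i/m]$, with $Z_i:=\varnothing$ if there is none. The $Z_i$ are independent. The intensity of $\eta$ has total mass $\lambda$ and density at most $\|\kappa\|_\infty$. Hence, with $a:=\|\kappa\|_\infty\operatorname{vol}B_r(\mathbf 0)$,

$$
\sum_i\mathbf P[Z_i\ne\varnothing]\le\lambda,\qquad\mathbf P[Z_i\in B_r(x)]\le\frac am\quad\text{for all }i\text{ and }x. \tag{6.8}
$$

We regard $F$ as a function of $(z_1,\dots,z_m)$ by evaluating it on the points present.

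Almost surely, $F(Z_1,\dots,Z_m)=F(\eta)$ for all large $m$. Also $|F(Z_1,\dots,Z_m)|\le\|\xi\|_\infty\operatorname{card}\eta$, and $\operatorname{card}\eta$ has all exponential moments. So the mean, variance and Laplace transform converge as $m\to\infty$. By Lemma 6.1, it is therefore enough to prove (6.4) with $K$ independent of $m$, $\lambda$ and $f$.

For the binomial packing measure no limit is needed. Take $m=\lambda=n$ and $Z_i:=n^{1/d}X_i$, with the points listed in order of arrival. Then (6.8) holds again. The next lemma completes the proof of (6.1) in both cases.

**Lemma 6.2.** *If* (L) *and (6.8) hold, then (6.4) holds with $K=e^{3a}$.*

**Proof.** A *chain of length $\ell\ge0$* is a sequence of indices $i_0<\dots<i_\ell$ whose points are all present, with consecutive points at distance at most $r$. Write $i\to k$ if there is a chain from $i$ to $k$. Let $F_k$ be the contribution of $z_k$ to $F$, which is zero if $z_k=\varnothing$.

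We claim that $D_iF_k=0$ unless $i\to k$. We may assume that $z_i$ and $z_k$ are present. If $i\not\to k$, then $k\ne i$, and $i\not\to j$ for every earlier point $z_j\in B_r(z_k)$. By induction on the index, deleting $z_i$ leaves each such point present with its acceptance status unchanged. By (L), the status of $z_k$ is unchanged too, which proves the claim.

Deleting $z_j$ creates no chains, so also $D_iD_jF_k=0$ unless $i\to k$. By symmetry, it vanishes unless $j\to k$ as well. Consequently

$$
|D_iF|\le\#\{k:i\to k\},\qquad\sum_{j>i}|D_iD_jF|\le2\,\#\{(j,k):j>i,\ i\to k,\ j\to k\}. \tag{6.9}
$$

Fix $z_1,\dots,z_i$. There are at most $\binom m\ell$ choices of indices for a chain of length $\ell$ starting at $i$. By (6.8), each is a chain with probability at most $(a/m)^\ell$. Hence

$$
\mathbb E_i|D_iF|\le\sum_{\ell\ge0}\frac{a^\ell}{\ell!}=e^a .
$$

Next let $(j,k)$ be a pair counted in (6.9). Choose a chain $\pi$ from $i$ to $k$. Follow a chain from $j$ to $k$ until it first meets $\pi$, and call this initial part $\pi'$; it has length zero if $j$ lies on $\pi$. The pair $(\pi,\pi')$ determines $(j,k)$. All indices of $\pi'$ exceed $i$, and only the last lies on $\pi$.

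If $\pi$ and $\pi'$ have lengths $\ell$ and $\ell'$, there are at most $\binom m\ell\,\ell\,\binom m{\ell'}$ choices of their indices, where the factor $\ell$ counts the meeting point. For each choice, reveal the points of $\pi$ forwards and then those of $\pi'$ backwards. Each of the $\ell+\ell'$ new points is independent of those already revealed, and must fall within distance $r$ of a specified one of them. By (6.8), this has probability at most $(a/m)^{\ell+\ell'}$. Therefore

$$
\sum_{j>i}\mathbb E_i|D_iD_jF|\le2\sum_{\ell,\ell'\ge0}\ell\,\frac{a^\ell}{\ell!}\,\frac{a^{\ell'}}{\ell'!}=2ae^{2a}\le e^{3a}.\qquad\square
$$

### 6.4. Proof of (6.1) for germ-grain and nearest neighbor functionals

Define $F$ and $Z_i$ as in Section 6.3. We show that there are constants $C$ and $r$ such that $|D_iF|\le C$ and $D_iF$ depends only on the points in $B_r(z_i)$. Then $|D_iD_jF|\le2C\,\mathbf 1\{z_j\in B_r(z_i)\}$, and (6.8) gives (6.4) with $K=C(1+2a)$.

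In the germ-grain model, $F=\int\Phi(y)\,dy$. Here $\Phi(y)=0$ if $y$ is uncovered, and otherwise $\Phi(y)=f(\lambda^{-1/d}x)$, where $x$ is the point nearest to $y$ (ties go to the earliest arrival). We have $|\Phi(y)|\le1$, and $\Phi(y)$ depends only on the points in $B_R(y)$. So we may take $C=2\operatorname{vol}B_R(\mathbf 0)$ and $r=2R$.

In the nearest neighbor model, deleting $z_i$ changes the score of another point only if $z_i$ was its sole neighbor at distance less than $t$. Such points lie in $B_t(z_i)$ and are at least $t$ apart. Comparing volumes shows that there are at most $3^d$ of them. So we may take $C=1+3^d$ and $r=2t$.

In both models, $\xi$ is bounded and $\xi(x;\mathcal X)$ depends only on $\mathcal X\cap B_r(x)$. $\square$

### 6.5. Proof of (6.2)

The limit (6.2) is known [2, 12], and we include the usual argument for completeness. It uses the Mecke formula [11, Theorem 4.4]: the expected sum of $g(x_1,\dots,x_k,\mathcal P)$ over $k$-tuples of distinct points of a Poisson process $\mathcal P$ equals the integral of $\mathbb Eg(x_1,\dots,x_k,\mathcal P\cup\{x_1,\dots,x_k\})$ against the $k$-fold product of the intensity measure.

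Let $\mathcal P$ have intensity at most $\|\kappa\|_\infty$, and let $\mathcal P'$ be $\mathcal P$ or $\mathcal P\cup y$. We claim that, uniformly in $\mathcal P$, $x$ and $y$,

$$
\mathbf P[\xi(x;\mathcal P')\ne\xi(x;\mathcal P'\cap B_s(x))]=O(e^{-s}). \tag{6.10}
$$

In Sections 4 and 5 the probability is zero for $s\ge r$. Under (L), the induction in Lemma 6.2 shows that the two scores can differ only if a chain, ordered by arrival time, leads to $x$ from outside $B_s(x)$. If $s\ge2\ell r$, such a chain contains $\ell$ consecutive points of $\mathcal P$ immediately preceding $x$ or $y$. By the Mecke formula, the expected number of these $\ell$-tuples is at most $2a^\ell/\ell!$. Taking $\ell=\lfloor s/(2r)\rfloor$ proves (6.10). The same count shows that only finitely many chains end at $x$, almost surely, so $\xi$ is well defined on infinite Poisson samples.

Scores at $\mathbf 0$ and $y$ computed in balls of radius $|y|/3$ are independent, and neither involves the other inserted point. Since $\xi$ is bounded, (6.10) gives

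$$
|c(y;\mathcal P)|=O(e^{-|y|/3}). \tag{6.11}
$$

Put $\mathcal P^x_\lambda:=\lambda^{1/d}(\mathcal P_{\lambda\kappa}-x)$. The Mecke formula and a change of variables yield

$$
\begin{aligned}
\lambda^{-1}\operatorname{Var}\langle f,\mu^\xi_{\lambda\kappa}\rangle={}&\int_W(f^2\kappa)(x)\,\mathbb E\xi^2(\mathbf 0;\mathcal P_\lambda^x)\,dx\\
&+\int_W\int_{\mathbb R^d}(f\kappa)(x)\,(f\kappa)(x+\lambda^{-1/d}y)\,c(y;\mathcal P^x_\lambda)\,dy\,dx .
\end{aligned}
$$

By (6.11) and the continuity of translations in $L^1$, replacing $(f\kappa)(x+\lambda^{-1/d}y)$ by $(f\kappa)(x)$ costs $o(1)$. For $x$ in the interior of $W$, the restriction of $\mathcal P^x_\lambda$ to any fixed ball converges in total variation to that of $\mathcal P_{\kappa(x)}$. By (6.10), the quantities $\mathbb E\xi^2(\mathbf 0;\mathcal P^x_\lambda)$ and $c(y;\mathcal P^x_\lambda)$ therefore converge to their values for $\mathcal P_{\kappa(x)}$. Dominated convergence gives (6.2), and Proposition 6.1 is proved. $\square$

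Note that $\gamma$ is finite by (6.11). It is nonnegative because, by (6.2), each $\gamma(A)$ is a limit of variances.

### 6.6. Proof of Theorem 2.2

We pass to measures by a projective limit, as in [1]. Let $\mathcal B(W)'$ be the algebraic dual of $\mathcal B(W)$, with the topology of pointwise convergence. The Dawson–Gärtner theorem [5, Corollary 4.6.11(a)] has the following consequence. If the limit $\Lambda(f)$ in (6.3) exists, and is finite and differentiable on every finite dimensional subspace of $\mathcal B(W)$, then the MDP holds on $\mathcal B(W)'$ with convex good rate function

$$
\Lambda^*(\nu):=\sup_{f\in\mathcal B(W)}\{\nu(f)-\Lambda(f)\}.
$$

These hypotheses hold, since $\Lambda(f)=\frac12\|f\|^2$, where $\|\cdot\|$ is the norm of $L^2(\gamma)$.

Suppose that $\Lambda^*(\nu)<\infty$. Optimizing over multiples of $f$ gives $\nu(f)^2\le2\Lambda^*(\nu)\|f\|^2$. Hence $\nu(f)=\int f\varrho\,d\gamma$ for some $\varrho\in L^2(\gamma)$, and $\nu$ is the finite signed measure $\varrho\gamma$. Conversely, for any $\nu$ of this form, the density of $\mathcal B(W)$ in $L^2(\gamma)$ gives

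$$
\Lambda^*(\nu)=\sup_f\tfrac12\big(\|\varrho\|^2-\|f-\varrho\|^2\big)=\tfrac12\|\varrho\|^2 .
$$

Thus $\Lambda^*$ equals $I$ on $\mathcal M(W)$ and is infinite elsewhere. Our random elements also lie in $\mathcal M(W)$, so the MDP restricts to this subspace [5, Lemma 4.1.5(b)]. The induced topology is the strong one.

The MDP then holds in the coarser weak topology as well. Weakly open sets are measurable, because $\mathcal M(W)$ is a countable union of weakly compact metrizable balls, so that each weakly open set is a countable union of basic ones.

Only (6.3) was used, so the proof applies to every model. Together with Section 6.1, this also proves Theorems 3.1, 4.1 and 5.1. $\square$
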